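# Banach spaces on which generating operators generate all contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín, Merí and Quero studied when the unit ball of $\mathcal L(X,Y)$ is the closed convex hull of the generating operators. We show that this holds for $X=L_1(\mu)$ with no assumption on $\mu$ or $Y$. Conversely, if it holds for all $Y$ of dimension at most two, then $X$, real or complex and of any dimension, is the $\ell_1$-sum of $\ell_1(\Gamma)$ and a space with the Daugavet property. We characterize the spaces for which it holds for all $Y$ and every extreme contraction is generating. We also show that the Daugavet summand need not be an $L_1$-space.

## 1. Introduction

Banach spaces are over $\mathbb K=\mathbb R$ or $\mathbb C$, and are nonzero unless stated otherwise. We write $\mathbb T$ for the unimodular scalars. A norm-one operator $G:X\to Y$ is *generating* if
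$$\overline{\operatorname{conv}}\{x\in S_X:\|Gx\|>1-\delta\}=B_X\qquad\text{for all }\delta>0.$$
Say that the pair $(X,Y)$ *has (G)* if
$$B_{\mathcal L(X,Y)}=\overline{\operatorname{conv}}\,\operatorname{Gen}(X,Y),$$
where $\operatorname{Gen}(X,Y)$ is the set of generating operators and the closure is in norm. Say that $X$ *has (G)* if $(X,Y)$ has (G) for every $Y$.

### Previous results

Kadets, Martín, Merí and Quero [4] introduced generating operators and proved the following.

* If $\mu$ is $\sigma$-finite, every representable contraction $L_1(\mu)\to Y$ lies in the closed convex hull of the generating operators. So $(L_1(\mu),Y)$ has (G) if $Y$ has the Radon–Nikodým property (RNP) [4, Theorem 4.10].
* The spaces $\ell_1(\Gamma)$ have (G) [4, Proposition 4.12].
* A *real $n$-dimensional* space with (G) is isometric to $\ell_1^n$ [4, Proposition 4.14]. The proof uses an $n$-dimensional target.

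To my knowledge these are the best previous results on (G). Later work such as [1] studies other aspects of the norm relative to an operator.

### New results

**Theorem A.** *For every measure $\mu$, the space $L_1(\mu)$ has (G). Moreover, if $\dim_{\mathbb R}Y\ge2$, every contraction $L_1(\mu)\to Y$ is the midpoint of two generating operators.*

The main result is the following converse. Recall that a space has the *Daugavet property* if $\|I+R\|=1+\|R\|$ for all rank-one operators $R$ on it.

**Theorem B.** *Let $X$ be a real or complex Banach space such that $(X,Y)$ has (G) whenever $\dim Y\le2$. In the real case it suffices to assume this for $Y=\mathbb R$ and $Y=\ell_2^2$. Then every extreme point of $B_{X^{**}}$ spans an $L$-summand of $X^{**}$, and*
$$X=\ell_1(\Gamma)\oplus_1X_0$$
*isometrically. Here $\Gamma$ may be empty, and either $X_0=0$ or both $X_0$ and $X_0^*$ have the Daugavet property.*

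Dimension two is optimal, since $(\ell_\infty^3,\mathbb K)$ has (G).

A space with the Daugavet property fails the RNP, contains $\ell_1$, and does not embed into a space with an unconditional basis [5]. Theorems A and B therefore give a classification.

**Corollary.** *Suppose that $X$ has the RNP, or contains no copy of $\ell_1$, or embeds isomorphically into a space with an unconditional basis. Then the following are equivalent: $X$ has (G); $(X,Y)$ has (G) whenever $\dim Y\le2$; $X$ is isometric to some $\ell_1(\Gamma)$.*

Next we characterize a strong form of (G) among all Banach spaces. Let
$$K=\overline{\operatorname{ext}B_{X^{**}}}^{\,w^*},$$
and regard elements of $X^*$ as continuous functions on $K$. Call $V\subset K$ *circled* if $\mathbb TV=V$. An *extreme contraction* is an extreme point of $B_{\mathcal L(X,Y)}$.

**Theorem C.** *The following are equivalent.*

* (a) *For each nonempty circled open $V\subset K$, some nonzero $p\in X^*$ vanishes on $K\setminus V$.*
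* (b) *For every $Y$, every extreme contraction $X\to Y$ is generating, and for every $N$, every contraction $X\to Y$ is within $2/N$ of a mean of $N$ generating operators.*
* (c) *$(X,\mathbb K)$ has (G), and every extreme contraction from $X$ into a finite-dimensional space is generating.*

The case $X=Y=\mathbb R$ shows that the order $1/N$ is optimal and that the dimension restriction in Theorem A is needed.

One might expect (G) to characterize $L_1$-spaces. This fails even isomorphically.

**Theorem D.**

1. *Every Banach space $E$ is isometric to a $1$-complemented subspace of a space $X$ satisfying the conditions of Theorem C. If $E$ is separable, $X$ can be taken separable.*
2. *The complex space $L_1/H_0^1$ has (G), but does not satisfy the conditions of Theorem C.*

Part 2 is a vector-valued extension of Marshall's theorem [9] that the unit ball of $H^\infty$ is the closed convex hull of the inner functions. It also shows that (G) alone is strictly weaker than the conditions of Theorem C. We do not obtain an intrinsic description of (G) alone among spaces with the Daugavet property.

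## 2. Operators as functions

A *representation* is a linear isometric embedding $X^*\subset C(\Omega)$ with $\Omega$ compact Hausdorff. For example, one can take $\Omega=K$. For $T\in\mathcal L(X,Y)$ put $T(\omega)=T^{**}\delta_\omega\in Y^{**}$. The function
$$\|T(\omega)\|=\sup_{y^*\in B_{Y^*}}|(T^*y^*)(\omega)|$$
is lower semicontinuous and has supremum $\|T\|$. For $h\in X^*$ and $y\in Y$ we have $(h\otimes y)(\omega)=h(\omega)y$. Thus finite-rank operators become continuous $Y$-valued functions.

By [4, Corollary 2.17], a contraction $T$ is generating if and only if $\sup_{y^*\in B_{Y^*}}\|T^*y^*+f\|=1+\|f\|$ for all $f\in X^*$. In any representation this reads
$$\sup_{\omega\in\Omega}\big(\|T(\omega)\|+|f(\omega)|\big)=1+\|f\|\qquad(f\in X^*).\tag{1}$$

By Choquet's lemma, weak\* slices form a neighbourhood base at each extreme point of $B_{X^{**}}$. Hence, for each nonempty circled open $V\subset K$, there are $f\in S_{X^*}$ and $\alpha>0$ with
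$$\{k\in K:|f(k)|>1-\alpha\}\subset V.\tag{2}$$

**Lemma 1.** *Let $T:X\to Y$ be a contraction. If $\sup_{\omega\in V}\|T(\omega)\|=1$ for every nonempty open $V\subset\Omega$, then $T$ is generating. For $\Omega=K$ the converse holds. In particular, for finite-dimensional $Y$, $T$ is generating if and only if $\|T(k)\|=1$ for all $k\in K$.*

*Proof.* For the first assertion, use $V=\{|f|>\|f\|-\varepsilon\}$ to verify (1). Conversely, suppose that $\|T(k)\|\le1-\beta<1$ on a nonempty open $V\subset K$. We may replace $V$ by $\mathbb TV$. For $f$ as in (2), the left side of (1) is then at most $2-\min(\alpha,\beta)$. The last assertion follows by continuity. ∎

Thus $U:=\operatorname{Gen}(X,\mathbb K)$ consists of the $u\in X^*$ with $|u|=1$ on $K$.

When $(X,\mathbb K)$ has (G), we fix $u_0\in U$ and put
$$\Delta=\{k\in K:u_0(k)=1\},\qquad U_a=\{v\in U:v(a)=1\}\quad(a\in\Delta).$$
Then $K=\mathbb T\Delta$, so $X^*\subset C(\Delta)$ is a representation in which $u_0$ is the constant $1$. Since $B_{X^*}=\overline{\operatorname{conv}}\,U$, the set $U=\mathbb TU$ separates the points of $\Delta$. Therefore
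$$\bigcap_{v\in U_a}\{k\in\Delta:v(k)=1\}=\{a\}.\tag{3}$$

We write $|\cdot|$ for the Euclidean norm on $\mathbb K^n$.

**Lemma 2.** *Let $\psi:\mathbb K^n\to[0,\infty)$ be smooth away from $0$, with $\psi(\lambda y)=|\lambda|^2\psi(y)$ for all scalars $\lambda$. For all small $\eta>0$,*
$$\|y\|_\eta=(|y|^2-\eta\psi(y))^{1/2}$$
*is a strictly convex norm with $|y|/2\le\|y\|_\eta\le|y|$.*

*Proof.* The real Hessian of $\psi$ is homogeneous of degree zero, hence bounded. For small $\eta$, the function $|y|^2-\eta\psi(y)$ is therefore at least $|y|^2/4$ and has positive definite Hessian away from $0$. It is strictly convex on every line; on lines through $0$ this follows from homogeneity. Its square root is the Minkowski functional of its sublevel set at height $1$. ∎

## 3. Proof of Theorem A

Let $X^*\subset C(\Omega)$ be a representation with $\Omega$ extremally disconnected, and let $T\in\mathcal L(X,Y)$. Define
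$$q(\omega,y)=\inf_{V\ni\omega}\ \sup_{\omega'\in V}\|T(\omega')+y\|\qquad(\omega\in\Omega,\ y\in Y),$$
where $V$ ranges over the open neighbourhoods of $\omega$.

**Lemma 3.** *The function $q$ is jointly continuous. It is convex and $1$-Lipschitz in $y$, and $\big|q(\omega,y)-\|y\|\big|\le\|T\|$. If $H:X\to Y$ has finite rank and $q(\omega,H(\omega))=1$ for all $\omega$, then $T+H$ is generating.*

*Proof.* Convexity, the Lipschitz condition and the bound all pass to upper limits. Fix $y$. The function $g(\omega)=\|T(\omega)+y\|$ is lower semicontinuous, and $q(\cdot,y)$ is its upper semicontinuous envelope. The set
$$\{q(\cdot,y)>t\}=\bigcup_{s>t}\overline{\{g>s\}}$$
is open because $\Omega$ is extremally disconnected. So $q(\cdot,y)$ is continuous, and the Lipschitz condition gives joint continuity.

Since $H(\cdot)$ is continuous, for each $\omega$ we have
$$\inf_{V\ni\omega}\sup_{\omega'\in V}\|(T+H)(\omega')\|=q(\omega,H(\omega))=1.$$
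Thus $T+H$ is a contraction, and Lemma 1 applies. ∎

For any measure $\mu$, we have $L_1(\mu)^*=C(\Omega)$ with $\Omega$ extremally disconnected (see [7]). Let $T:L_1(\mu)\to Y$ be a contraction, and let $F\subset Y$ be a real two-dimensional subspace. Consider the compact set
$$R=\{(\omega,y)\in\Omega\times F:q(\omega,y)=q(\omega,-y)=1\}.$$

We claim that $R$ projects onto $\Omega$. If $q(\omega,0)=1$, take $y=0$. Otherwise $q(\omega,0)<1$, and
$$\{y\in F:\max(q(\omega,y),q(\omega,-y))\le1\}$$
is a compact symmetric convex neighbourhood of $0$. Its boundary is connected, and the maximum equals $1$ there. The odd continuous function $q(\omega,y)-q(\omega,-y)$ vanishes at some boundary point $y$, and then $(\omega,y)\in R$.

By Gleason's theorem [3], a continuous map of a compact Hausdorff space onto an extremally disconnected compact space has a continuous right inverse. So there is a continuous $H:\Omega\to F$ with graph in $R$. Its two coordinates belong to $C(\Omega)=L_1(\mu)^*$, so $H$ is a finite-rank operator. By Lemma 3, both $T+H$ and $T-H$ are generating.

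It remains to prove (G) for $Y=\mathbb R$. Continuous simple functions are dense in $C(\Omega)$, and each one of norm at most $1$ is a convex combination of continuous $\pm1$-valued functions. These are generating by Lemma 1. ∎

## 4. Proof of Theorem B

Assume the hypothesis of Theorem B, and work in the representation $X^*\subset C(\Delta)$. Let $\Sigma\subset C(\Delta)$ be the uniform closure of the cone of finite sums $\sum_i|f_i|^2$ with $f_i\in X^*$. The two-dimensional targets are used only to show that $\Sigma$ is large.

**Lemma 4.**

1. *If $f,g\in X^*$ and $|f|^2+|g|^2\le c$ for a constant $c>0$, then $c-|f|^2-|g|^2\in\Sigma$.*
2. *If $u,w\in U$ and $\phi:\mathbb T\to[0,\infty)$ is continuous, then $\phi(w\bar u)\in\Sigma$.*
3. *If $\sigma\in\Sigma$, $\sigma(a)=1$ and $\varepsilon>0$, then some $h\in X^*$ satisfies $h(a)=1$ and $|h|\le\sqrt\sigma+\varepsilon$.*

*Proof.* 1. Assume $c=1$, so that $T=(f,g):X\to\ell_2^2$ is a contraction. If $S=\sum\lambda_iG_i$ is a convex combination of generating operators, then $|G_i|=1$ by Lemma 1. Hence
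$$1-|S|^2=\sum\lambda_i|G_i-S|^2\in\Sigma.$$
Let $S\to T$.

2. In the real case,
$$\phi(wu)=\tfrac14\phi(1)|u+w|^2+\tfrac14\phi(-1)|u-w|^2.$$

In the complex case we may assume that $\phi$ is smooth. Choose a smooth $\chi\ge0$ with compact support in $(0,1)$ and $\chi(1/2)=1$. On $\mathbb C^2$ put
$$\psi(y)=|y|^2\,\chi\Big(\frac{|y_1|^2}{|y|^2}\Big)\,\phi\Big(\frac{y_2\bar y_1}{|y_1y_2|}\Big),$$
with $\psi(y)=0$ if $y_1y_2=0$. The operator $T=(u,w)/\sqrt2$ satisfies $|T|=1$ and $\psi(T)=\phi(w\bar u)$. It is a contraction into the space $(\mathbb C^2,\|\cdot\|_\eta)$ of Lemma 2.

Choose a convex combination $S=\sum\lambda_iG_i$ of generating operators into this space with $|S-T|\le\eta^2$ on $\Delta$. By Lemma 1, $|G_i|^2=1+\eta\psi(G_i)$ and $|G_i|\le2$. Thus
$$\sum\lambda_i|G_i-T|^2=\eta\sum\lambda_i\psi(G_i)+2\operatorname{Re}\langle T-S,T\rangle.\tag{4}$$
The right side is $O(\eta)$ uniformly on $\Delta$, so $\sum\lambda_i|G_i-T|=O(\sqrt\eta)$. Since $\psi$ is Lipschitz on bounded sets, (4) now gives
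$$\eta^{-1}\sum\lambda_i|G_i-T|^2=\psi(T)+O(\sqrt\eta).$$
The left side belongs to $\Sigma$. Let $\eta\to0$.

3. By approximation and rescaling, find $f_i\in X^*$ with $\sum|f_i(a)|^2=1$ and $\sum|f_i|^2\le\sigma+\varepsilon^2$. Take $h=\sum\overline{f_i(a)}f_i$ and apply Cauchy–Schwarz. ∎

The next proposition is the main step.

**Proposition 5.** *Every Radon measure $m$ on $\Delta$ that annihilates $X^*$ vanishes on singletons.*

*Proof.* Suppose $m(\{a\})\ne0$. Since $1\in X^*$, the measure $m$ is not concentrated at $a$. Let $\nu$ be the restriction of $|m|$ to $\Delta\setminus\{a\}$, normalized to be a probability. There is a constant $C$ with $|f(a)|^2\le C\int|f|^2d\nu$ for all $f\in X^*$. Hence
$$\kappa:=\inf\left\{\frac{\int|u-w|^2\,d\nu}{|u(a)-w(a)|^2}:u,w\in U,\ u(a)\ne w(a)\right\}$$
is positive. Taking $w=-u$ shows that $\kappa\le1$. We shall prove $\nu(\{a\})\ge\kappa$, which is a contradiction.

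Fix $0<\varepsilon<1$. Choose $u\in U_a$ and $w\in U$ with $\delta:=|1-w(a)|>0$ such that
$$\rho:=|u-w|^2/\delta^2\quad\text{satisfies}\quad\int\rho\,d\nu\le\kappa+\varepsilon.$$
Note that $\rho(a)=1$.

*Step 1: an auxiliary measure.* Put $\Lambda(f)=\int f\bar u\,d\nu-\kappa f(a)$ for $f\in X^*$. For $v\in U$, the definition of $\kappa$ gives
$$2\operatorname{Re}\Lambda(u-v)=\int|u-v|^2d\nu-\kappa|1-v(a)|^2\ge0.\tag{5}$$
As $B_{X^*}=\overline{\operatorname{conv}}\,U$, it follows that $\|\Lambda\|=\Lambda(u)=1-\kappa$. A norm-preserving extension of $\Lambda$ to $C(\Delta)$ therefore has the form $f\mapsto\int f\bar u\,d\nu'$, where $\nu'$ is a positive measure of mass $1-\kappa$. Taking $v=w$ in (5) gives
$$\int\rho\,d\nu'=\int\rho\,d\nu-\kappa\le\varepsilon.$$

Let $\tau=\nu+\nu'$. Then $\tau(\Delta)\le2$ and $\int\rho\,d\tau\le\kappa+2\varepsilon$. Also $\kappa|f(a)|\le\int|f|\,d\tau$ for all $f\in X^*$. By Lemma 4(3),
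$$\kappa\le\int\sqrt\sigma\,d\tau\qquad\text{whenever }\sigma\in\Sigma,\ \sigma(a)=1.\tag{6}$$

*Step 2: the set $A=\{\rho=1\}$.* Since $\rho=|1-w\bar u|^2/\delta^2$, Lemma 4(2) shows that every nonnegative continuous function of $\rho$ belongs to $\Sigma$. Apply (6) to $e^{-j|\rho-1|}$ and let $j\to\infty$. This gives $\tau(A)\ge\kappa$. Together with Step 1, we obtain
$$\tau(A)\le\kappa+2\varepsilon,\qquad\int_{\Delta\setminus A}\rho\,d\tau\le2\varepsilon,\qquad\nu(A)\ge\kappa-\varepsilon.\tag{7}$$
Lemma 4(3), applied to $\min(\rho,1)^2$, gives $h\in X^*$ with
$$h(a)=1,\qquad|h|\le\min(\rho,1)+\varepsilon.$$

*Step 3: every $v\in U_a$ is close to $h$ on $A$.* Fix $v\in U_a$. Let $t=\delta^2/16\le1/4$ and define
$$\sigma=3\varepsilon+4\rho+2\operatorname{Re}(h\bar v)-t|h|^2.$$
Since $|h|\le2$, we have $2|h|+t|h|^2\le3|h|\le3\rho+3\varepsilon$. Thus
$$0\le\sigma\le7\rho+6\varepsilon.$$
Moreover,
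$$t\sigma=2+3t\varepsilon-\Big|\frac{u+w}2\Big|^2-|v-th|^2,$$
so $\sigma\in\Sigma$ by Lemma 4(1). Put $s=\sigma(a)=6-t+3\varepsilon\in[5,9]$.

On $A$, using $|h|^2\le1+3\varepsilon$, we have
$$\sigma=3\varepsilon+5+(1-t)|h|^2-|h-v|^2\le s+3\varepsilon-|h-v|^2.$$
Consequently, on $A$,
$$\sqrt{\sigma/s}\le\tfrac12(1+\sigma/s)\le1+\varepsilon-\tfrac1{18}|h-v|^2.$$
Off $A$, Cauchy–Schwarz and (7) give
$$\int_{\Delta\setminus A}\sqrt{\sigma/s}\,d\tau\le\Big(2\cdot\frac{14\varepsilon+12\varepsilon}5\Big)^{1/2}\le4\sqrt\varepsilon.$$
Applying (6) to $\sigma/s$ now yields
$$\kappa\le\kappa+4\varepsilon-\frac1{18}\int_A|h-v|^2d\tau+4\sqrt\varepsilon.$$
Hence $\int_A|h-v|^2d\nu\le144\sqrt\varepsilon$. Neither $A$ nor $h$ depends on $v$, and $1\in U_a$. Therefore
$$\int_A|1-v|^2d\nu\le576\sqrt\varepsilon\qquad(v\in U_a).\tag{8}$$

*Step 4: conclusion.* For $v_1,\dots,v_r\in U_a$ and $\beta>0$, let
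$$F=\Big\{k\in\Delta:\sum_{j=1}^r|1-v_j(k)|^2\le\beta\Big\}.$$
By (7), (8) and Chebyshev's inequality,
$$\nu(F)\ge\kappa-\varepsilon-576\,r\sqrt\varepsilon/\beta.$$
Since $\varepsilon$ was arbitrary, $\nu(F)\ge\kappa$. These compact sets $F$ are directed downwards and, by (3), have intersection $\{a\}$. So every neighbourhood of $a$ contains one of them. Regularity gives $\nu(\{a\})\ge\kappa$. ∎

**The decomposition.** Write $M(\Delta)=\ell_1(\Delta)\oplus_1M_c(\Delta)$, where $M_c(\Delta)$ consists of the measures vanishing on singletons. Proposition 5 says that $(X^*)^\perp\subset M_c(\Delta)$. Hence
$$X^{**}=M(\Delta)/(X^*)^\perp=\ell_1(\Delta)\oplus_1\big(M_c(\Delta)/(X^*)^\perp\big).\tag{9}$$
The unit vector at $a\in\Delta$ is the element $a\in X^{**}$ itself. Every extreme point of $B_{X^{**}}$ lies in $\mathbb T\Delta$, so it spans an $L$-summand. Denote the $a$-th coordinate of $\xi\in X^{**}$ by $c_a(\xi)$.

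Let $\Gamma$ be the set of isolated points of $\Delta$. For $a\in\Gamma$, the continuous function $1_{\{a\}}$ is annihilated by $(X^*)^\perp$. It is therefore a norm-one element of $X^*$, and it acts on $X^{**}$ as $c_a$. Choose $x_j\in B_X$ with $c_a(x_j)\to1$. By (9),
$$\|x_j-c_a(x_j)a\|=\|x_j\|-|c_a(x_j)|\to0.$$
Thus $a\in X$. The $L$-projection of $X^{**}$ onto $\ell_1(\Gamma)$ consequently has range in $X$. Restricting it to $X$ gives $X=\ell_1(\Gamma)\oplus_1X_0$.

**The Daugavet property.** Suppose $X_0\ne0$. We use the idea of Werner's argument for nicely embedded spaces [11].

In $X^{**}=\ell_1(\Gamma)^{**}\oplus_1X_0^{**}$, both summands are weak\* closed. Their union contains all extreme points of the ball, hence contains $\Delta$. Since $0\notin\Delta$, the set $\Delta_0=\Delta\cap X_0^{**}$ is clopen in $\Delta$. It misses $\Gamma$, so it has no isolated points. It norms $X_0^*$, because $\operatorname{ext}B_{X_0^{**}}\subset\mathbb T\Delta_0$.

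Let $Rf=\xi(f)g$ be a rank-one operator on $X_0^*$, with $\xi\in X_0^{**}$ and $g\in X_0^*$. For $a\in\Delta_0$, (9) gives
$$\|I+R\|\ge\|a+g(a)\xi\|\ge1+|g(a)|\big(\|\xi\|-2|c_a(\xi)|\big).$$
For every $\varepsilon>0$, the set $\{a\in\Delta_0:|g(a)|>\|g\|-\varepsilon\}$ is infinite, whereas $\sum_a|c_a(\xi)|<\infty$. Hence $\|I+R\|=1+\|g\|\|\xi\|$. So $X_0^*$ has the Daugavet property. Taking adjoints shows that $X_0$ has it too. This proves Theorem B. ∎

## 5. Proof of Theorem C

The use of extreme points below is inspired by the proofs of Lyapunov's convexity theorem due to Lindenstrauss [8] and to Kingman and Robertson [6], and by the Shapley–Folkman lemma.

**(a) ⇒ (b).** Fix $y_0\in S_Y$. For a contraction $T$, let $O(T)$ be the union of the open sets $V\subset K$ with $\sup_{k\in V}\|T(k)\|<1$. This set is open and circled. By Lemma 1, $T$ is generating exactly when $O(T)=\emptyset$. We need two observations.

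**(P)** *If $T_1,T_2$ are contractions with $O(T_1)\cap O(T_2)\ne\emptyset$, then there is a nonzero $p\in X^*$, vanishing off this intersection, such that all four operators $T_i\pm p\otimes y_0$ are contractions.*

Indeed, choose a nonempty circled open set on which both $\|T_i(k)\|$ are at most $1-\beta<1$. Apply (a), and scale $p$ so that $\|p\|\le\beta$. Taking $T_1=T_2$ already shows that extreme contractions are generating.

**(W)** *For circled open $W\subset K$, the set $Z_W=\{h\in B_{X^*}:h|_W=0\}$ is weak\* closed.*

It suffices to prove that
$$Z_W=\{h\in X^*:\|h+p\|\le1\text{ for all }p\in B_{X^*}\text{ vanishing off }W\}.$$
The inclusion $\subset$ is clear. For the other, $p=0$ gives $\|h\|\le1$. If $h|_W\ne0$, use (a) to choose a norm-one $p$ vanishing off $W\cap\{h\ne0\}$. At some point of that set $|p|=1$, so $\|h+\theta p\|>1$ for a suitable $\theta\in\mathbb T$.

Now let $T$ be any contraction, and write $T_h=T+h\otimes y_0$. The set
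$$D=\{h\in X^*:\|T_h\|\le1\}$$
is convex and weak\* compact, contains $0$, and has diameter at most $2$. By Krein–Milman, choose an extreme point $(h_1,\dots,h_N)$ of
$$\Big\{(f_1,\dots,f_N)\in D^N:\sum_jf_j=0\Big\}.$$
The sets $O_j=O(T_{h_j})$ are pairwise disjoint. Otherwise (P) would let us replace a pair $(h_i,h_j)$ by $(h_i\pm p,h_j\mp p)$, contradicting extremality.

Put $W_j=K\setminus\overline{O_j}$. By (W), the nonempty convex set
$$D_j=\{g\in D:g=h_j\text{ on }W_j\}=D\cap(h_j+2Z_{W_j})$$
is weak\* compact. Let $g_j$ be an extreme point of $D_j$. The functions $T_{g_j}(\cdot)$ and $T_{h_j}(\cdot)$ agree on the open set $W_j$, so
$$O(T_{g_j})\cap W_j=O_j\cap W_j=\emptyset.$$
If $O(T_{g_j})$ were nonempty, (P) would give $p\ne0$ with $g_j\pm p\in D_j$. Hence $T_{g_j}$ is generating.

Each point of the dense open set $\bigcap_j(O_j\cup W_j)$ lies in $W_j$ for all but at most one $j$. At such a point,
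$$\Big|\sum_jg_j\Big|=\Big|\sum_j(g_j-h_j)\Big|\le2.$$
By continuity this holds throughout $K$. Therefore $\|T-\frac1N\sum_jT_{g_j}\|\le2/N$.

**(b) ⇒ (c)** is immediate.

**(c) ⇒ (a).** Let $V\subset K$ be nonempty, circled and open, and pick $a\in V\cap\Delta$. By (3) and compactness, there are $v_1=u_0,v_2,\dots,v_n\in U_a$ with
$$\{k\in K:v_1(k)=\dots=v_n(k)=1\}\subset V.$$
Put $T=n^{-1/2}(v_1,\dots,v_n)$. Then $T(K\setminus V)$ is a compact subset of the Euclidean sphere, disjoint from $\mathbb T\,T(a)$. Let
$$\psi(y)=|y|^2\chi\big(|\langle y,T(a)\rangle|^2/|y|^2\big),\qquad\psi(0)=0,$$
where $\chi\ge0$ is smooth, $\chi(1)=1$, and the support of $\chi$ is so close to $1$ that $\psi$ vanishes on $T(K\setminus V)$.

For the strictly convex norm of Lemma 2, $T$ is a contraction with $\|T(a)\|_\eta<1$ and $\|T(k)\|_\eta=1$ on $K\setminus V$. It is not generating, so by (c) it is not extreme. Choose $H\ne0$ with $\|T\pm H\|\le1$. Strict convexity forces $H(k)=0$ on $K\setminus V$. Any nonzero coordinate of $H$ is the required $p$. ∎

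## 6. Proof of Theorem D

### Part 1

Write $E=\ell_1(I)/W$ isometrically, with $I$ countable if $E$ is separable. Embed $\ell_1(I)$ in $Z=\ell_1(I,L_1[0,1])$ as the families of constant functions, and put $X=Z/W$. Then $E\subset X$ isometrically. Coordinatewise integration fixes $W$, so it induces a norm-one projection of $X$ onto $E$.

We have the representation
$$X^*=W^\perp\subset\ell_\infty(I,L_\infty[0,1])=C(\Omega).$$
Every nonempty open subset of $\Omega$ contains a clopen set corresponding to a set of positive measure in one copy of $[0,1]$. That set supports a nonzero bounded function of integral zero, and such a function belongs to $W^\perp$.

Given a nonempty circled open $V\subset K$, take $f$ and $\alpha$ as in (2). By the preceding paragraph, some nonzero $p\in X^*$ vanishes off $\{\omega\in\Omega:|f(\omega)|>1-\alpha\}$. By Milman's theorem, each $k\in K$ has the form $\theta\delta_\omega|_{X^*}$ with $\theta\in\mathbb T$ and $\omega\in\Omega$. If $k\notin V$, then $|f(\omega)|\le1-\alpha$, so $p(k)=0$. This proves condition (a). ∎

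### Part 2

Let $X=L_1/H_0^1$. Then $X^*=H^\infty\subset L_\infty(\mathbb T)=C(\Omega)$, with $\Omega$ extremally disconnected. Normalized Lebesgue measure corresponds to a probability $m$ on $\Omega$ with full support.

Let $f$ be an outer function with modulus $1$ on one half of the circle and $1/2$ on the other. It is an extreme point of $B_{H^\infty}$: if $\|f\pm g\|\le1$, then $g$ vanishes on a half circle, so $g=0$. Testing (1) against an outer function of modulus $3/2-|f|$ shows that $f$ is not generating. So the conditions of Theorem C fail.

To prove (G), we use two classical results.

* **Douglas–Rudin [2].** Functions $\bar Bh$, with $B$ inner and $h\in H^\infty$, are norm dense in $L_\infty$. By taking products, the same $B$ can be used to approximate finitely many functions.
* **Radó [10, Theorem 2.11].** If parametrized Jordan curves surrounding $0$ converge uniformly to another such curve, then the Riemann maps onto their interiors converge uniformly on $\overline{\mathbb D}$. Here the maps are normalized to fix $0$ and have positive derivative there.

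The averaging over roots of unity below is modelled on Bernard's trick in the proof of Marshall's theorem [9].

Fix $T:X\to Y$ with $\|T\|<1$, a vector $y_0\in S_Y$, and $\varepsilon>0$. Write $q(\omega,z)$ for the function $q(\omega,zy_0)$ of Lemma 3, and put
$$D_\omega=\{z\in\mathbb C:q(\omega,z)\le1\}\subset2\overline{\mathbb D}.$$
Since $q(\omega,0)<1$, convexity shows that each ray $\mathbb R_+\theta$, $\theta\in\mathbb T$, contains exactly one point $\gamma(\omega,\theta)$ at which $q(\omega,\cdot)=1$. These points parametrize $\partial D_\omega$. The map $\gamma$ is bounded and has closed graph, so it is continuous.

By Radó's theorem, the normalized Riemann maps $\varphi(\omega,\cdot):\overline{\mathbb D}\to D_\omega$ form a continuous function on $\Omega\times\overline{\mathbb D}$. By the mean value property and equicontinuity, we can fix $N$ such that
$$\Big|\frac1N\sum_{j=1}^N\varphi(\omega,e^{2\pi ij/N}\zeta)\Big|<\varepsilon\qquad(\omega\in\Omega,\ |\zeta|\le1).\tag{10}$$

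Call a continuous map $\Phi:\Omega\times\overline{\mathbb D}\to\mathbb C^N$ *admissible* if

* each $\Phi_j(\omega,\cdot)$ is a homeomorphism onto $D_\omega$ that is holomorphic in $\mathbb D$, and
* $\max|N^{-1}\sum_j\Phi_j|<\varepsilon$.

Let $\mathcal S$ be the set of $g\in(H^\infty)^N$ such that $g=\Phi(\cdot,0)$ for some admissible $\Phi$. By (10), $0\in\mathcal S$. For $\beta>0$ put
$$\mathcal S_\beta=\{g\in\mathcal S:q(\omega,g_j(\omega))\ge1-\beta\text{ for all }j,\omega\}.$$
We use the maximum norm on $C(\Omega)^N$.

**Claim.** $\mathcal S\subset\operatorname{conv}\mathcal S_\beta$ for every $\beta>0$.

Let $g=\Phi(\cdot,0)\in\mathcal S$. Choose $0<r<1$ such that $q(\omega,\Phi_j(\omega,\zeta))>1-\beta/2$ whenever $|\zeta|=r$. We first show that there is $\delta>0$ for which
$$b\in C(\Omega),\quad|b|\equiv r,\quad g'\in(H^\infty)^N,\quad\|g'-\Phi(\cdot,b(\cdot))\|<\delta\quad\Longrightarrow\quad g'\in\mathcal S_\beta.\tag{11}$$

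The maximum of $q(\omega,\Phi_j(\omega,\zeta))$ over all $j$, $\omega$ and $|\zeta|=r$ is less than $1$. So for small $\delta$, the hypotheses of (11) give $1-\beta\le q(\omega,g'_j(\omega))<1$.

The map $(\omega,\zeta)\mapsto(\omega,\Phi_j(\omega,\zeta))$ is a homeomorphism of $\Omega\times\overline{\mathbb D}$ onto the compact set $\{q\le1\}$. Hence $g'_j=\Phi_j(\cdot,b_j(\cdot))$ with $b_j\in C(\Omega)$. By compactness, $\|b_j-b\|\to0$ as $\delta\to0$, uniformly in $b$ and $g'$. In particular, $\|b_j\|<1$ for small $\delta$.

Put $M_c(\zeta)=(\zeta+c)/(1+\bar c\zeta)$ and
$$\Phi'_j(\omega,\zeta)=\Phi_j\big(\omega,M_{b_j(\omega)}(\zeta)\big).$$
This is uniformly close to $\Phi_j(\omega,M_{b(\omega)}(\zeta))$. Since $\max|N^{-1}\sum_j\Phi_j|<\varepsilon$, the map $\Phi'$ is admissible for small $\delta$. Also $\Phi'(\cdot,0)=g'$, which proves (11).

Now expand
$$\Phi(\omega,r\zeta)=g(\omega)+\sum_{l\ge1}a_l(\omega)\zeta^l,\qquad a_l\in C(\Omega)^N,\quad\|a_l\|\le2r^l.$$
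Choose $d\geq1$ with $\sum_{l>d}\|a_l\|<\delta/2$. By Douglas–Rudin, there are an inner function $B$ and $c_l\in(H^\infty)^N$ with $\|c_l-Ba_l\|<\delta/(2d)$ for $l\le d$. For $\theta\in\mathbb T$, the element
$$g^\theta=g+\sum_{l=1}^d\theta^lB^{l-1}c_l\in(H^\infty)^N$$
is within $\delta$ of $\Phi(\cdot,r\theta B(\cdot))$. By (11) it lies in $\mathcal S_\beta$. The mean of $g^\theta$ over the $(d+1)$-th roots of unity is $g$. This proves the claim.

Let $C$ be the closed convex hull of $\mathcal S$ in the Hilbert space $L_2(\mathbb T)^N$. Closed balls of $H^\infty$ are closed in $L_2$. Hence every $g\in C$ belongs to $(2B_{H^\infty})^N$ and satisfies $\|N^{-1}\sum_jg_j\|_\infty\le\varepsilon$.

As a nonempty bounded closed convex subset of a Hilbert space, $C$ has a denting point $g$. By the claim, $C=\overline{\operatorname{conv}}\,\mathcal S_\beta$, so every slice of $C$ meets $\mathcal S_\beta$. Thus $g$ lies in the $L_2$-closure of every $\mathcal S_\beta$. Since $q$ is $1$-Lipschitz in $z$,
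$$\|q(\cdot,g_j(\cdot))-1\|_{L_2(m)}\le\beta\qquad\text{for all }\beta>0.$$
By continuity and the full support of $m$, we get $q(\omega,g_j(\omega))=1$ for all $\omega$ and $j$.

By Lemma 3, the operators $T+g_j\otimes y_0$ are generating, and their mean is within $\varepsilon$ of $T$. Operators of norm less than $1$ are dense in the unit ball, so $X$ has (G). ∎
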